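\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[A short convergence proof for the splitting method]
{A short proof of convergence of the splitting method for the nonlinear Schr\"odinger equation with $H^1$ data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Choi and Koh that the frequency localized Lie splitting for
$\partial_t u=i\Delta u+i\lambda|u|^pu$ on $\mathbb{R}^d$ converges in $L^2$ with order $\tau^{1/2}$ for initial data in $H^1$. The proof is a single induction on the $L^2$ error and needs no prior stability estimate for the scheme. It covers every dimension and every energy-subcritical power $p>0$, and its constant depends on the solution only through the $L^\infty_tH^1_x$ norm.
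\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge1$ and $\lambda\in\{-1,1\}$. We study a time discretization of the problem
\begin{equation}\label{nls}
\partial_tu=i\Delta u+i\lambda|u|^pu,\qquad u(0)=\phi\in H^1(\mathbb{R}^d),
\end{equation}
for $0<p<p_d$, where $p_1=p_2=\infty$ and $p_d=\frac4{d-2}$ for $d\ge3$. Each term on the right generates an explicit flow, namely
$$
S(t)\phi=e^{it\Delta}\phi\qquad\text{and}\qquad N(t)\phi=e^{i\lambda t|\phi|^p}\phi .
$$
The Lie splitting alternates these flows with a time step $\tau\in(0,1)$. Ignat \cite{I} proposed removing the high frequencies at each step, which gives the scheme
\begin{equation}\label{scheme}
Z_\tau(n\tau)=\big(S(\tau)\Pi_\tau N(\tau)\big)^n\Pi_\tau\phi,
\qquad \widehat{\Pi_\tau f}(\xi)=\chi(\tau^{1/2}\xi)\widehat f(\xi).
\end{equation}
As in \cite{CK}, $\chi$ is a cut-off function (real-valued, with $|\chi|\le1$) that equals $1$ on $B(0,1)$ and vanishes outside $B(0,2)$. We assume $\chi\in C^{d+1}$, which includes the class $C^{2d}$ used there.

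For the splitting without a cut-off, error bounds go back to Besse, Bid\'egaray and Descombes \cite{BBD} and to Lubich \cite{L}. The results closest to ours concern the $L^2$ error of \eqref{scheme} on a bounded time interval.
\begin{itemize}
\item (Ignat \cite{I}) With a sharp cut-off, the error is $\mathcal O(\tau)$ if $\phi\in H^2$, $d\le3$ and $1\le p<\frac4d$.
\item (Choi and Koh \cite[Theorems 1.1 and 1.2]{CK}) For $\phi\in H^1$, the error is at most $C(d,p,T,\|\phi\|_{H^1})\tau^{1/2}$ if $0<p<\frac4d$. It is at most $C(d,p,T,\phi)\tau^{1/2}$ if $d\le5$, $1\le p<p_d$ and $u$ is bounded in $H^1$ on $[0,T]$.
\end{itemize}
The proof in \cite{CK} reduces convergence to space-time bounds for $Z_\tau$ and $\nabla Z_\tau$. These are proved locally and then extended, by one argument for $p<\frac4d$ and by another for $p\ge1$. The latter uses approximation by $H^2$ data and Lipschitz dependence in $H^1$. Carles and Su \cite{CS} and Carles \cite{C} keep the passage from stability to convergence in their extensions to infinite time intervals and to equations with a potential. For data in $L^2$, see \cite{CKK}.

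We show that the stability step can be omitted. The following theorem, with its corollary, contains both convergence theorems of \cite{CK}. It also covers the range $d\ge5$, $\frac4d\le p<\min\{1,p_d\}$, which they leave out.

\begin{thm}\label{main}
Let $d\ge1$, $0<p<p_d$ and $\sigma=\frac{2p(p+2)}{4-(d-2)p}$. Suppose that the solution $u$ of \eqref{nls} satisfies $\sup_{0\le t\le T}\|u(t)\|_{H^1}\le M$ for some $T,M>0$. Then, for every $\tau\in(0,1)$,
\begin{equation}\label{goal}
\max_{0\le n\tau\le T}\|Z_\tau(n\tau)-u(n\tau)\|_{L^2}
\le C\,\tau^{1/2}M(1+M)^\sigma\exp(CTM^\sigma),
\end{equation}
where $C$ depends only on $d$, $p$ and $\chi$.
\end{thm}

\begin{cor}\label{cor}
\textup{(i)} If $0<p<\frac4d$, then for all $\phi\in H^1$, $T>0$ and $\tau\in(0,1)$ the left side of \eqref{goal} is at most $C(d,p,\chi,T,\|\phi\|_{H^1})\,\tau^{1/2}$.

\textup{(ii)} In the setting of Theorem \ref{main},
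$$
\max_{0\le n\tau\le T}\|Z_\tau(n\tau)\|_{H^1}\le CM(1+M)^\sigma\exp(CTM^\sigma).
$$
\end{cor}

\begin{rem}
The exponent $\sigma$ is the one in the conditional estimate \cite[Theorem 1.4]{CK}, but no norm of $Z_\tau$ enters \eqref{goal}. Some factor growing with $M$ is necessary in front of the exponential, because the error at $n=0$ is linear in $\phi$ however small $T$ is. The space-time stability bounds \cite[Theorems 1.5 and 1.6]{CK} are not needed, and we recover only the $H^1$ bound in (ii).
\end{rem}

Apart from the classical inequalities of analysis, we use only the following textbook facts. They concern the continuous equation alone.

\begin{theoremalpha}[{\cite{K}; \cite[Theorem 2.3.3 and Section 4.4]{Ca}}]\label{wp}
Let $0<p<p_d$, $r=p+2$ and $q=\frac{4(p+2)}{dp}$.

\textup{(i)} Problem \eqref{nls} has a unique maximal solution $u\in C([0,T_{\max});H^1)$, which satisfies Duhamel's formula in $H^{-1}$ and lies in $L^q_{\rm loc}([0,T_{\max});W^{1,r})$. It conserves $\|u\|_{L^2}$ and $\frac12\|\nabla u\|_{L^2}^2-\frac\lambda r\|u\|_{L^r}^r$. If $T_{\max}<\infty$, then $\|u(t)\|_{H^1}\to\infty$ as $t\to T_{\max}$.

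\textup{(ii)} On each interval $I=[a,b]$, the Strichartz estimate holds:
$$
\Big\|S(t-a)f+\int_a^tS(t-s)g(s)\,ds\Big\|_{L^q(I;L^r)}\le C_{d,p}\big(\|f\|_{L^2}+\|g\|_{L^{q'}(I;L^{r'})}\big).
$$
\end{theoremalpha}

The idea of the proof is as follows. To propagate an $L^2$ error bound, one needs to control $Z_\tau$ only in $L^{p+2}$. At frequencies $|\xi|\le 2\tau^{-1/2}$, an error of size $K\tau^{1/2}$ in $L^2$ has size $\mathcal O(K\tau^{(1-\theta)/2})$ in $L^{p+2}$, where $\theta=\frac{dp}{2(p+2)}$. The condition $p<p_d$ says precisely that $\theta<1$. So for small $\tau$ the error bound at earlier steps supplies the control needed at the next one, whatever $K$ is, and the scheme is never differentiated. In addition, Young's inequality with an exponential weight replaces the discrete Strichartz theory and the restarting of the scheme on short intervals. The consistency error is estimated directly on one time step.

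One point needs care. The discrete Duhamel formula \cite[(1.4)]{CK} has $S(n\tau)\Pi_\tau$ in place of $(S(\tau)\Pi_\tau)^n=S(n\tau)\Pi_\tau^n$. These agree for a sharp cut-off, but not for a continuous one. We treat \eqref{scheme} as it is defined, and so we prove the dispersive estimate for the true powers (Lemma \ref{disp}).

Several of these devices are borrowed. Bounding a numerical solution by means of its error is a familiar method: see Lubich \cite{L}, and Bao and Cai \cite{BC} for its combination with inverse inequalities and induction. It has been used with discrete Strichartz estimates by Ostermann, Rousset and Schratz \cite{ORS} for a Fourier integrator for the cubic equation, and by Ruff and Schnaubelt \cite{RS} and Ruff \cite{R} for wave equations. The use of dispersion for \eqref{scheme} and the difference quotient $G$ below come from \cite{I}. Lemma \ref{linear} adapts the usual $TT^*$ argument to a contraction, and its weight is Bielecki's device from the theory of ordinary differential equations.

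Section \ref{sec-pre} contains the linear and nonlinear estimates. We prove Theorem \ref{main} in Section \ref{sec-conv} and Corollary \ref{cor} in Section \ref{sec-cor}.

\medskip
\noindent\textbf{Notations}
\begin{itemize}
\item $a\lesssim b$ means $a\le Cb$ with $C$ depending only on $d$, $p$ and $\chi$.
\item We fix $r=p+2$ and $\theta=d(\frac12-\frac1r)\in(0,1)$. Then $q=\frac2\theta$, $\sigma=\frac p{1-\theta}$ and
\begin{equation}\label{exponents}
\frac1{r'}=\frac pr+\frac1r=\frac p{2r}+\frac12 .
\end{equation}
\item $\|\cdot\|_\rho$ is the norm of $L^\rho(\mathbb{R}^d)$. For a sequence $(w_n)$ and integers $a\le b$, we put
$\|w\|_{\ell^2(a,b;L^\rho)}=\big(\tau\sum_{n=a}^b\|w_n\|_\rho^2\big)^{1/2}$.
\item We write $Z_n=Z_\tau(n\tau)$, $U=S(\tau)\Pi_\tau$, and
$$
F(z)=i\lambda|z|^pz,\qquad G(z)=\tau^{-1}\big(e^{i\lambda\tau|z|^p}-1\big)z .
$$
Thus $Z_{n+1}=U(Z_n+\tau G(Z_n))$.
\end{itemize}

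\section{Preliminary lemmas}\label{sec-pre}

Since $\theta<1$, we have the Sobolev embeddings $H^1\subset L^r$ and $W^{1,r'}\subset L^2$. We also use Bernstein's inequality in the form
\begin{equation}\label{bern}
\|f\|_r\lesssim\tau^{-\theta/2}\|f\|_2\qquad\text{if }\widehat f(\xi)=0\text{ for }|\xi|>2\tau^{-1/2}.
\end{equation}
Our first two lemmas concern the linear part of the scheme.

\begin{lem}\label{disp}
The operator $U$ is a contraction on $L^2$ and maps $L^{r'}$ into $L^2$. Moreover,
$$
\|Uf\|_{r'}\lesssim\|f\|_{r'}\qquad\text{and}\qquad\|U^nf\|_r\lesssim(n\tau)^{-\theta}\|f\|_{r'}\quad(n\ge1).
$$
The same statements hold for $U^*$.
\end{lem}

\begin{proof}
The symbol of $U$ has modulus at most $1$. Its kernel is $\tau^{-d/2}\kappa(\tau^{-1/2}x)$, where $\widehat\kappa=e^{-i|\xi|^2}\chi\in C_c^{d+1}$, so that $|\kappa(x)|\lesssim(1+|x|)^{-d-1}$. By Young's inequality, $U$ is bounded on $L^{r'}$ uniformly in $\tau$ and maps $L^{r'}$ into $L^2$. Taking adjoints only conjugates and reflects the kernels. By the Riesz--Thorin theorem, it therefore remains to bound the kernel of $U^n$ by $C(n\tau)^{-d/2}$.

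The substitution $\xi=x/(2n\tau)+(n\tau)^{-1/2}\eta$ gives
$$
\Big|\int e^{ix\cdot\xi-in\tau|\xi|^2}\chi(\tau^{1/2}\xi)^n\,d\xi\Big|
=(n\tau)^{-d/2}\Big|\int e^{-i|\eta|^2}a(\eta)\,d\eta\Big|,
$$
where $a(\eta)=\chi(\xi_0+n^{-1/2}\eta)^n$ and $\xi_0=x/(2n\tau^{1/2})$. We claim that $|\partial^\alpha a|\lesssim1$ for $|\alpha|\le d+1$, that is, $|\partial^\alpha(\chi^n)|\lesssim n^{|\alpha|/2}$.

Put $y=1-|\chi|$. Taylor's formula for the nonnegative functions $1\pm\chi$ gives $0\le1\pm\chi\pm h\cdot\nabla\chi+C|h|^2$ for all $h\in\mathbb{R}^d$. Minimizing in $h$, we obtain Glaeser's inequality \cite{G}, $|\nabla\chi|^2\lesssim y$. For $\alpha\ne0$, the derivative $\partial^\alpha(\chi^n)$ is a sum of boundedly many terms
$$
n(n-1)\cdots(n-j+1)\,\chi^{n-j}\,\partial^{\beta_1}\chi\cdots\partial^{\beta_j}\chi,
\qquad j\le n,\quad\beta_i\ne0,\quad\beta_1+\dots+\beta_j=\alpha .
$$
If exactly $k$ of the $\beta_i$ have length one, then $2j-k\le|\alpha|$, and the term is bounded by a constant times
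$n^je^{-ny}y^{k/2}\lesssim n^{j-k/2}\le n^{|\alpha|/2}$. This proves the claim.

The operator $L=(1+2|\eta|^2)^{-1}(1+i\eta\cdot\nabla)$ fixes $e^{-i|\eta|^2}$. Its coefficients and all their derivatives are $\mathcal O((1+|\eta|)^{-1})$. Integrating by parts $d+1$ times with $L$, we get
$$
\Big|\int e^{-i|\eta|^2}a\,d\eta\Big|\le\int|(L^t)^{d+1}a|\,d\eta\lesssim\int(1+|\eta|)^{-d-1}d\eta\lesssim1 ,
$$
as required.
\end{proof}

\begin{lem}\label{linear}
Let $\mu>0$, $A=e^{-\mu\tau}U$ and $\delta=\mu^{-(1-\theta)/2}$. Suppose that $w_0\in L^2$, $g_n\in L^{r'}$ and $w_{n+1}=A(w_n+\tau g_n)$ for $0\le n<m$. Then
$$
\|w_m\|_2+\delta^{-1}\|w\|_{\ell^2(1,m;L^r)}\lesssim\|w_0\|_2+\delta\,\|g\|_{\ell^2(0,m-1;L^{r'})} .
$$
\end{lem}

\begin{proof}
By linearity, we may treat the cases $w_0=0$ and $g=0$ separately.

Let $w_0=0$, so that $w_n=\tau\sum_{k=0}^{n-1}A^{n-k}g_k$. Lemma \ref{disp} gives
$$
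\tau\sum_{j\ge1}\|A^j\|_{L^{r'}\to L^r}\lesssim\int_0^\infty e^{-\mu t}t^{-\theta}\,dt=\Gamma(1-\theta)\,\delta^2 .
$$
Young's inequality for sequences then yields $\|w\|_{\ell^2(1,m;L^r)}\lesssim\delta^2\|g\|_{\ell^2(0,m-1;L^{r'})}$. Next, $\|w_{n+1}-\tau Ag_n\|_2=\|Aw_n\|_2\le\|w_n\|_2$. Expanding the square, we find
$$
\|w_{n+1}\|_2^2-\|w_n\|_2^2\le2\tau|\langle w_{n+1},Ag_n\rangle|\lesssim\tau\|w_{n+1}\|_r\|g_n\|_{r'} .
$$
Summation and the Cauchy--Schwarz inequality give $\|w_m\|_2\lesssim\delta\|g\|_{\ell^2(0,m-1;L^{r'})}$.

Let $g=0$, so that $w_n=A^nw_0$ and $\|w_m\|_2\le\|w_0\|_2$. The first case applies equally to $A^*$. Applied to a sequence $h_m,\dots,h_1\in L^{r'}$, it shows that
$$
\Big|\tau\sum_{n=1}^m\langle w_n,h_n\rangle\Big|
\le\|w_0\|_2\Big\|\tau\sum_{n=1}^m(A^*)^nh_n\Big\|_2
\lesssim\delta\,\|w_0\|_2\|h\|_{\ell^2(1,m;L^{r'})}.
$$
By duality, $\|w\|_{\ell^2(1,m;L^r)}\lesssim\delta\|w_0\|_2$.
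\end{proof}

We shall compare the scheme with a part of $u$ on which $\Pi_\tau$ acts as the identity. Fix $\psi\in C_c^\infty(B(0,1))$, depending only on $d$, with $\psi(0)=1$. For $0\le s\le\tau$, let $P_s$ be the Fourier multiplier with symbol $e^{is|\xi|^2}\psi(\tau^{1/2}\xi)$. Since $\chi\psi=\psi$,
\begin{equation}\label{P-id}
P_s=S(-s)P_0\qquad\text{and}\qquad UP_\tau=P_0 .
\end{equation}

\begin{lem}\label{moll}
For $0\le s\le\tau$ and $1\le\rho<\infty$,
$$
\|P_sf\|_\rho\lesssim\|f\|_\rho\qquad\text{and}\qquad\|P_sf-f\|_\rho\lesssim\tau^{1/2}\|\nabla f\|_\rho .
$$
\end{lem}

\begin{proof}
We have $P_sf(x)=\int\kappa_{s/\tau}(y)f(x-\tau^{1/2}y)\,dy$, where $\widehat{\kappa_a}=e^{ia|\xi|^2}\psi$. The functions $\kappa_a$, $0\le a\le1$, have integral $1$ and are bounded in the Schwartz class. Both estimates follow from Minkowski's inequality and $\|f(\cdot-h)-f\|_\rho\le|h|\,\|\nabla f\|_\rho$.
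\end{proof}

\begin{lem}\label{nonlin}
Whenever the right sides are finite,
\begin{align}
\|G(v)-G(w)\|_{r'}&\lesssim(\|v\|_r+\|w\|_r)^p\|v-w\|_r,\label{lip}\\
\|F(v)\|_2+\|F(v)\|_{W^{1,r'}}&\lesssim\|v\|_r^p\|v\|_{W^{1,r}},\label{F}\\
\|G(v)-F(v)\|_{r'}&\le\tau^{1/2}\|v\|_r^{p/2}\|F(v)\|_2 .\label{GF}
\end{align}
\end{lem}

\begin{proof}
The maps $F$ and $G$ are $C^1$ on $\mathbb{C}=\mathbb{R}^2$, and their differentials at $z$ have norm at most $(p+1)|z|^p$. H\"older's inequality with \eqref{exponents} and the embedding $W^{1,r'}\subset L^2$ give \eqref{lip} and \eqref{F}. For real $x$ we have $|e^{ix}-1-ix|\le\min\{2|x|,x^2/2\}\le|x|^{3/2}$. Hence $|G(z)-F(z)|\le\tau^{1/2}|z|^{p/2}|F(z)|$, and \eqref{GF} follows from H\"older's inequality with the last expression in \eqref{exponents}.
\end{proof}

Finally, we record the standard quantitative form of Theorem \ref{wp}.

\begin{lem}\label{exact}
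Under the hypothesis of Theorem \ref{main},
$$
\|u\|_{L^2(0,T;W^{1,r})}\lesssim M^{1-p/2}(1+TM^\sigma)^{1/2}.
$$
\end{lem}

\begin{proof}
For an interval $I\subset[0,T]$, the norm $Y=\|u\|_{L^q(I;W^{1,r})}$ is finite by Theorem \ref{wp}(i). Theorem \ref{wp}(ii) for $u$ and $\nabla u$, together with \eqref{F} and $\frac1{q'}-\frac1q=1-\theta$, gives $Y\lesssim M+|I|^{1-\theta}M^pY$. So if $|I|\le cM^{-\sigma}$ with $c=c(d,p)$ small, then $Y\lesssim M$ and
$$
\|u\|_{L^2(I;W^{1,r})}^2\le|I|^{1-\theta}Y^2\lesssim M^{2-p}.
$$
Now cover $[0,T]$ by at most $1+c^{-1}TM^\sigma$ such intervals.
\end{proof}

\section{The $L^2$ convergence of $Z_\tau$ to $u$}\label{sec-conv}

For $0\le n\tau\le T$, put $v_n=P_0u(n\tau)$ and $e_n=Z_n-v_n$. Then $\widehat{e_n}$ vanishes for $|\xi|>2\tau^{-1/2}$, and
\begin{equation}\label{basic}
\|v_n\|_r\lesssim M,\qquad\|v_n-u(n\tau)\|_2\lesssim\tau^{1/2}M,\qquad\|e_0\|_2\lesssim\tau^{1/2}M .
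\end{equation}
The first two bounds come from Lemma \ref{moll} and $H^1\subset L^r$. The third holds because $e_0=(\Pi_\tau-P_0)\phi$ and $|\chi(\xi)-\psi(\xi)|\lesssim|\xi|$.

Let $(n+1)\tau\le T$. Applying $P_s$ to Duhamel's formula on $[n\tau,n\tau+s]$, we get
\begin{equation}\label{duhamel}
P_su(n\tau+s)=v_n+\int_0^sP_{s'}F(u(n\tau+s'))\,ds',\qquad0\le s\le\tau .
\end{equation}
Take $s=\tau$ and apply $U$. By \eqref{P-id}, the left side becomes $v_{n+1}$. Subtracting the result from $Z_{n+1}=U(Z_n+\tau G(Z_n))$ gives the error equation
\begin{equation}\label{error}
e_{n+1}=U\Big(e_n+\tau\big(G(Z_n)-G(v_n)+R_n\big)\Big),
\end{equation}
where
$$
R_n=\frac1\tau\int_0^\tau\big(G(v_n)-P_sF(u(n\tau+s))\big)\,ds .
$$
In Lemma \ref{consistency} below, which involves only the exact solution, we show that
\begin{equation}\label{R}
\|R\|_{\ell^2(0,m-1;L^{r'})}\lesssim\tau^{1/2}M^p(1+M)^p\,\|u\|_{L^2(0,T;W^{1,r})},\qquad1\le m\le T/\tau .
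\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Set
$$
K=C_0(1+M)^p\exp(C_0TM^\sigma),
$$
where $C_0=C_0(d,p,\chi)\ge1$ will be fixed at the end. All other constants in this proof are independent of $C_0$. Since $\sigma=p/(1-\theta)$, it suffices to bound the error by a constant times $K^{1/(1-\theta)}M\tau^{1/2}$.

Suppose first that $K\tau^{(1-\theta)/2}>1$. No step of the scheme increases the $L^2$ norm, so
$$
\|Z_n-u(n\tau)\|_2\le2M\le2K^{1/(1-\theta)}M\tau^{1/2}.
$$

Suppose now that $K\tau^{(1-\theta)/2}\le1$. In view of \eqref{basic} and $K\ge1$, it is enough to prove
\begin{equation}\label{ind}
\|e_n\|_2\le KM\tau^{1/2},\qquad0\le n\le T/\tau .
\end{equation}
We use induction on $n$. The case $n=0$ follows from \eqref{basic} if $C_0$ is large. Let $1\le m\le T/\tau$, and assume \eqref{ind} for all $n<m$. For these $n$, inequality \eqref{bern} gives
\begin{equation}\label{key}
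\|e_n\|_r\lesssim KM\tau^{(1-\theta)/2}\le M .
\end{equation}
Hence $\|Z_n\|_r\lesssim M$, and \eqref{lip} yields $\|G(Z_n)-G(v_n)\|_{r'}\lesssim M^p\|e_n\|_r$.

Let $\mu>0$ and $\delta=\mu^{-(1-\theta)/2}$. By \eqref{error}, Lemma \ref{linear} applies to
$$
w_n=e^{-\mu n\tau}e_n,\qquad g_n=e^{-\mu n\tau}\big(G(Z_n)-G(v_n)+R_n\big).
$$
Put $X=\|w\|_{\ell^2(1,m;L^r)}$, which is finite by \eqref{bern}. Using \eqref{key} for the term $n=0$, and then \eqref{R} and Lemma \ref{exact}, we have
$$
\begin{aligned}
\|g\|_{\ell^2(0,m-1;L^{r'})}
&\lesssim M^p\big(X+\tau^{1/2}M\big)+\|R\|_{\ell^2(0,m-1;L^{r'})}\\
&\lesssim M^pX+\tau^{1/2}M^{1+p/2}(1+M)^p(1+TM^\sigma)^{1/2}.
\end{aligned}
$$
Lemma \ref{linear} and \eqref{basic} therefore give a constant $C_1=C_1(d,p,\chi)$, independent of $\mu$, such that
$$
\|w_m\|_2+\delta^{-1}X\le C_1\delta M^pX+C_1\tau^{1/2}M\Big(1+\delta M^{p/2}(1+M)^p(1+TM^\sigma)^{1/2}\Big).
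$$
Choose $\mu=C_1^{1/(1-\theta)}M^\sigma$. Then $\delta M^{p/2}=C_1^{-1/2}$, and the two terms containing $X$ cancel. We are left with
$$
\|e_m\|_2\le e^{\mu T}\|w_m\|_2\le C_2(1+M)^p\exp(C_2TM^\sigma)\,M\tau^{1/2},
$$
where $C_2=C_2(d,p,\chi)$. Taking $C_0\ge C_2$ gives \eqref{ind} for $n=m$ and closes the induction.
\end{proof}

It remains to prove the bound for $R_n$.

\begin{lem}\label{consistency}
Under the hypothesis of Theorem \ref{main}, the estimate \eqref{R} holds for all $\tau\in(0,1)$.
\end{lem}

\begin{proof}
Fix $0\le n<m$. For $0\le s\le\tau$, write
$$
u_s=u(n\tau+s),\qquad b(s)=\|u_s\|_{W^{1,r}},\qquad\bar b=\frac1\tau\int_0^\tau b(s)\,ds .
$$
We have $\|u_s\|_r\lesssim M$, so \eqref{F} gives $\|F(u_s)\|_2+\|\nabla F(u_s)\|_{r'}\lesssim M^pb(s)$. By \eqref{duhamel}, \eqref{bern} and Lemma \ref{moll},
$$
\|v_n-u_s\|_r\lesssim\|P_su_s-u_s\|_r+\tau^{-\theta/2}\int_0^\tau\|F(u_{s'})\|_2\,ds'
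\lesssim\tau^{1/2}\big(b(s)+M^p\,\bar b\big),
$$
because $\tau^{1-\theta/2}\le\tau^{1/2}$. Now \eqref{lip}, \eqref{GF} and Lemma \ref{moll} give, in turn,
$$
\begin{aligned}
\|G(v_n)-G(u_s)\|_{r'}&\lesssim\tau^{1/2}M^p\big(b(s)+M^p\,\bar b\big),\\
\|G(u_s)-F(u_s)\|_{r'}&\lesssim\tau^{1/2}M^{3p/2}\,b(s),\\
\|F(u_s)-P_sF(u_s)\|_{r'}&\lesssim\tau^{1/2}M^p\,b(s).
\end{aligned}
$$
Adding these bounds and averaging over $s$, we obtain $\|R_n\|_{r'}\lesssim\tau^{1/2}M^p(1+M)^p\,\bar b$. By the Cauchy--Schwarz inequality,
$$
\tau\|R_n\|_{r'}^2\lesssim\tau M^{2p}(1+M)^{2p}\int_{n\tau}^{(n+1)\tau}\|u(t)\|_{W^{1,r}}^2\,dt ,
$$
and summing over $n$ proves \eqref{R}.
\end{proof}

\section{The case $0<p<\frac4d$ and the $H^1$ stability of $Z_\tau$}\label{sec-cor}

\begin{proof}[Proof of Corollary \ref{cor}]
(i) The conservation laws in Theorem \ref{wp} and the Gagliardo--Nirenberg inequality give
$$
\|\nabla u(t)\|_2^2\lesssim\|\phi\|_{H^1}^2+\|\phi\|_{H^1}^r+\|\phi\|_2^{r-dp/2}\|\nabla u(t)\|_2^{dp/2}.
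$$
Since $dp/2<2$, it follows that $\|u(t)\|_{H^1}\le M$ for some $M=M(d,p,\|\phi\|_{H^1})$. Thus $T_{\max}=\infty$, and Theorem \ref{main} applies with this $M$ for every $T$.

(ii) The Fourier support of $e_n$ and \eqref{basic} give
$$
\|Z_n\|_{H^1}\le\|v_n\|_{H^1}+\|e_n\|_{H^1}\lesssim M+\tau^{-1/2}\|e_n\|_2\lesssim M+\tau^{-1/2}\|Z_n-u(n\tau)\|_2 ,
$$
and the last term is bounded by \eqref{goal}.
\end{proof}

\end{document}
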